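# Clonal cross-talk in the adaptive immune system: the exact critical line for arbitrary excitatory idiotypic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an equilibrium model of the adaptive immune system in which T clones signal to B clones through a sparse random graph, with unbiased signs, while B clones excite one another through an idiotypic network. The onset of clonal cross-talk was previously obtained, by linearising cavity equations, for B clones that interact in isolated pairs. We determine it rigorously for every excitatory network, including connected networks with short loops or diverging degrees. The paramagnetic phase ends when the mean excess degree of the T clones, multiplied by a sum of squared correlations in a system without cytokine disorder, exceeds one. Consequently, strengthening an idiotypic interaction can never lower the critical noise level. When the same system has bounded susceptibility, we also obtain the B clone size distribution in the paramagnetic phase. For bit-string receptors we find the critical line in closed form. It has a second branch, absent for isolated pairs, which does not depend on the connectivity of the T clones.

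## 1. Introduction

The adaptive immune response is carried out by B and T lymphocytes, which are grouped into clones according to their receptors. B clones produce antibodies. T clones control this production by secreting cytokines, which may promote or suppress the expansion of a B clone. Since one T clone can address several B clones, instructions meant for different targets may interfere. This *cross-talk* limits the ability of the system to run many responses at once.

B clones also recognise each other. Jerne [1] proposed that these *idiotypic interactions* form a network extending over the repertoire. Later models placed the clones on cycles [2], on spaces of binary strings [3] or on random networks [4].

The T–B system has been analysed as an associative memory with diluted patterns, using replicas [5] and belief propagation [6]. Bartolucci, Mozeika and Annibale [7] added idiotypic interactions at finite connectivity. They located the cross-talk line from the bifurcation of the cavity fields and computed the B clone size distribution. In their model each B clone has a single partner, so that every pair can be merged into one factor of a locally tree-like graph. They expected similar behaviour when nearly complementary receptors interact as well. For a connected network, however, the merged factor contains the whole repertoire, and the method no longer applies.

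A bifurcation analysis also leaves open the possibility of an earlier, discontinuous transition. This is excluded for the Viana–Bray model [8]. For broad classes of random factor graphs the true threshold is given by a variational problem [9, 10]. With many-spin factors, the stability bound of Kesten and Stigum [11] is known to be sharp in some cases and not in others [12, 13]. These results require a locally tree-like graph. Systems that combine a fixed network with random bonds have been treated by replicas for the ring [14] and by an effective field theory for lattices [15].

In this work we take the idiotypic network to be arbitrary and prove where the paramagnetic phase ends. We make no assumption of replica symmetry, and none on the loops or on the decay of correlations in the network. Our approach uses quiet planting [16, 17], the tree arguments of [11, 18] and a correlation inequality of Ding, Song and Sun [19].

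The model is defined in sec. 2. In sec. 3 we rewrite it in terms of link variables and state the results. Secs. 4 and 5 treat the two sides of the critical line, and sec. 6 evaluates the line for several topologies. Three technical derivations are given in the appendices.

## 2. The model

There are $N$ T clones, with states $\sigma_i=\pm1$, and $P$ B clones, with log-concentrations $b_\mu\in\mathbb R$. They are joined by $M$ links. Link $e$ runs from T clone $i(e)$ to B clone $\mu(e)$ and carries a cytokine $\xi_e=\pm1$. The signal on a link and the total signal received by a B clone are

$$\tau_e=\xi_e\sigma_{i(e)},\qquad m_\mu=\sum_{e:\,\mu(e)=\mu}\tau_e. \tag{1}$$

At noise level $T=1/\beta$ the equilibrium distribution is, as in [7],

$$p(\boldsymbol\sigma,\mathbf b)\propto\exp\Big(-\tfrac12\mathbf b^TA\mathbf b+\sqrt\beta\,\mathbf b^T\mathbf m\Big),\qquad A=I-kW. \tag{2}$$

Here $k\in[0,1)$ is fixed. The idiotypic network $W$ is any symmetric matrix with non-negative entries and row sums at most one, and it may depend on $P$ in any way. The choice made in [7] is a perfect matching.

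The degrees $q_\mu$ of the B clones and $d_i$ of the T clones are prescribed and lie between $1$ and a constant $D$. The map $\pi:e\mapsto i(e)$ is uniformly random among the maps with these degrees, and $\partial i$ is the set of links of T clone $i$. The cytokines are independent and unbiased. We assume that the mean excess degree of the T clones converges:

$$\kappa_M=\frac1M\sum_id_i(d_i-1)\to\kappa>0. \tag{3}$$

A regular graph has $q_\mu=K$, $d_i=L$ and $\kappa=L-1$. We write $\mathbb Q$ for the law of the disorder $(\pi,\xi)$ and $\langle\cdot\rangle$ for thermal averages. Limits are taken as $M\to\infty$.

## 3. Link representation

Let $C=A^{-1}=\sum_{n\ge0}k^nW^n$, and define couplings between links by $J_{ef}=C_{\mu(e)\mu(f)}$. These are non-negative, satisfy $1\le J_{ee}\le1/(1-k)$, and have row sums at most $J_*=D/(1-k)$. Integrating out $\mathbf b$ gives, up to a constant factor, the partition function

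$$Z=\sum_{\boldsymbol\sigma}\exp\Big(\frac\beta2\,\tau^TJ\tau\Big). \tag{4}$$

The disorder enters only by tying together the signals that leave the same T clone. Removing these ties gives a ferromagnet, which we call the *reference system*:

$$\nu(\tau)=\frac1{Z_0}\exp\Big(\frac\beta2\,\tau^TJ\tau\Big),\quad\tau\in\{\pm1\}^M,\qquad\rho_{ef}=\langle\tau_e\tau_f\rangle_\nu. \tag{5}$$

Averaging over the cytokines gives $\mathbb E_{\mathbb Q}Z=2^{N-M}Z_0$ for every $\pi$. We set

$$\Lambda=\frac{Z}{2^{N-M}Z_0},\qquad\Delta=-\frac1M\,\mathbb E_{\mathbb Q}\log\Lambda\ge0. \tag{6}$$

Thus $\Delta$ is the gap between the annealed and quenched values of $M^{-1}\log Z$. The *paramagnetic phase* is the region where $\Delta\to0$, so that the sharing of T clones costs no free energy. The *cross-talk phase* is the region where $\liminf\Delta>0$.

### 3.1 The critical line

The relevant quantity is the sum of squared correlations of the reference system, taken with a cutoff:

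$$\Gamma_s(\beta)=\lim_{M\to\infty}\frac1M\sum_{e\ne f}\rho_{ef}\min\Big(\rho_{ef},\frac{J_{ef}}s\Big),\qquad\Gamma(\beta)=\lim_{s\downarrow0}\Gamma_s(\beta)\in[0,\infty]. \tag{7}$$

We assume that the first limit exists. This can always be arranged by passing to a subsequence, because the sums are monotone in $\beta$ and locally equicontinuous in $s$. The cutoff prevents a vanishing fraction of mutually correlated links from dominating the sum.

**Theorem 1.** *For any excitatory idiotypic network, let*

$$\beta_c=\frac1{T_c}=\sup\{\beta:\ \kappa\,\Gamma(\beta)\le1\}. \tag{8}$$

*Then $\Delta\to0$ for $\beta\le\beta_c$, and $\liminf\Delta>0$ for every $\beta>\beta_c$.*

The second result concerns the T clone correlations and the B clone size distribution $p(b)=P^{-1}\sum_\mu\langle\delta(b-b_\mu)\rangle$.

**Theorem 2.** *Let $\beta<\beta_c$, and suppose that the susceptibility $\chi=\max_e\sum_f\rho_{ef}$ stays bounded. Then*

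$$\mathbb E_{\mathbb Q}\,\frac1{N^2}\sum_{i,j}\langle\sigma_i\sigma_j\rangle^2\to0. \tag{9}$$

*Moreover, $\int\phi(b)\,[p(b)-p_0(b)]\,\mathrm db\to0$ in probability for every bounded Lipschitz function $\phi$. Here $p_0(b)$ is the one-clone marginal, averaged over $\mu$, of*

$$p_0(\mathbf b)\propto \mathrm e^{-\frac12\mathbf b^TA\mathbf b}\prod_\mu\cosh^{q_\mu}(\sqrt\beta\,b_\mu). \tag{10}$$

The susceptibility condition holds for all $T>T_c$ in the three topologies of sec. 6.

### 3.2 Planted ensemble and correlation inequalities

We define the planted law $\mathbb P$ as follows. Draw $\pi$ as before, $\tau$ from $\nu$ and $\boldsymbol\sigma$ uniformly, all independently, and set $\xi_e=\tau_e\sigma_{i(e)}$. Direct substitution gives

$$\mathbb P(\pi,\xi,\boldsymbol\sigma)=\Lambda(\pi,\xi)\,\mathbb Q(\pi,\xi)\,p(\boldsymbol\sigma|\pi,\xi). \tag{11}$$

Under $\mathbb P$, the cytokines of a T clone reveal the spins $\tau$ on its links up to a common sign, and nothing more.

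We use three known facts about Ising ferromagnets. First, increasing functions are positively correlated in any external field (FKG [20]). Second, in zero field $\rho_{ef}\ge0$, and the inequalities of Griffiths [21] and Lebowitz [22] give

$$0\le\mathrm{Cov}(\tau_e\tau_f,\tau_g\tau_h)\le\rho_{eg}\rho_{fh}+\rho_{eh}\rho_{fg}. \tag{12}$$

In particular, $\rho$ increases with every coupling, so $\Gamma$ is non-decreasing in $\beta$. Third, Theorem 1.1 of [19], together with FKG, gives

$$0\le\tfrac12\big(\langle\tau_e|\tau_f=1\rangle_{\mathbf h}-\langle\tau_e|\tau_f=-1\rangle_{\mathbf h}\big)\le\rho_{ef} \tag{13}$$

for any external field $\mathbf h$. The field may have either sign and may be infinite away from $f$.

A *reading* of the spin $\tau_f$ is a variable $v\in[-1,1]$ with conditional law $(1+v\tau_f)\,p(\mathrm dv)$, where $p$ is a symmetric probability measure. Its *strength* is $y=\int v^2p(\mathrm dv)$. Observing $\tau_f$ itself is a reading of strength one. Let $v_1,\dots,v_n$ be readings of the spins on links $f_1,\dots,f_n$, not necessarily distinct, and let them be independent given $\tau\sim\nu$. Then

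$$\mathbb E\big[\mathbb E(\tau_e|v_1,\dots,v_n)^2\big]\le\sum_{a=1}^n\rho_{ef_a}^2\,y_a. \tag{14}$$

This analogue of the tree bound in [18] is a short consequence of (13), derived in Appendix A.

## 4. Paramagnetic phase

### 4.1 Cavity recursion

Fix $\beta<\beta'<\beta_c$. It suffices to prove our claims along a subsequence of any given sequence. We may therefore assume that

$$\gamma(\delta)=\lim\frac1M\sum_{e\ne f:\ J_{ef}\ge\delta}\rho_{ef}^2$$

exists for all rational $\delta\in(0,1]$, at both $\beta$ and $\beta'$. Put $\gamma=\sup_\delta\gamma(\delta)$. Taking $s\le\delta$ in (7) shows that $\gamma\le\Gamma$.

At $\beta$ we have the strict inequality

$$\kappa\gamma<1. \tag{15}$$

Indeed, if $\gamma>0$, then for some $\delta$ there are of order $M$ pairs with $J_{ef}\ge\delta$. By (12), $\partial_\beta\rho_{ef}\ge J_{ef}(1-\rho_{ef}^2)$. Also $\rho_{ef}\le\tanh(\beta J_*)$ for $e\ne f$, since the field acting on a spin is at most $\beta J_*$. Between $\beta$ and $\beta'$, each of these pairs therefore gains a fixed amount in $\rho_{ef}^2$, and no pair loses. As $\kappa\gamma\le1$ at $\beta'$, (15) follows.

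The *block* of a link $e$ is $\mathcal B_e=\{f:J_{ef}\ge\delta\}$. It contains $e$ and has at most $J_*/\delta$ elements. Suppose that we know all spins outside $\mathcal B_e$, together with conditionally independent readings of spins in $\mathcal B_e\setminus e$. Appendix B shows that the conditional mean $u$ of $\tau_e$ then satisfies

$$\mathbb Eu^2\le\zeta_e+\sum_a\rho_{ef_a}^2y_a,\qquad\zeta(\delta):=\limsup\frac1M\sum_e\zeta_e\ \xrightarrow[\delta\to0]{}\ 0, \tag{16}$$

where $\zeta_e$ does not depend on the readings.

We now explore the system from a T clone $i$ to a fixed depth $t$.

- The links in $\partial i$ are the *entry links* of generation $0$.
- For an entry link $e$ of generation less than $t$, and each $f\in\mathcal B_e\setminus e$, the other links of the T clone $i(f)$ are entry links of the next generation.
- An entry link $e$ of generation $t$ is given the block $\{e\}$.

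Let $U_i$ be the set of T clones reached, including $i$, and $S_i$ the set of all their links. Both have bounded size.

Let $p_i$ be the law under $\mathbb P$ of $(\tau_e)_{e\in\partial i}$, conditional on $\pi$, on the spins outside $S_i$ and on the cytokines outside $\partial i$. Let $g_i$ be its total variation distance from the uniform law. Both are functions of $(\pi,\tau)$.

The blocks lie at random positions in the network. Appendix C shows that, up to an error $o(1)$ uniform in $i$, the mean $\mathbb E_{\mathbb P}g_i$ can be computed on a tree with the following properties:

- The entry links are independent and uniform.
- The T clones other than $i$ have independent degrees with law proportional to $d\,P_d(d)$, where $P_d$ is the empirical law of the $d_i$.
- Each block lives in its own independent copy of $\nu$, in which all spins outside the block are known.

On this tree, let $u$ be the conditional mean of the spin on an entry link $f'$, given the data in its subtree. Let $x_r=\mathbb Eu^2$ when $r$ generations lie below $f'$, so that $x_0\le1$. If $f'$ shares its T clone with a link $f$ of the parent block, then $\tau_f\tau_{f'}$ is known. By Bayes' rule, all the information that the subtree gives about $\tau_f$ is contained in $v=\tau_f\tau_{f'}u$, which is a reading of strength $\mathbb Eu^2$.

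Each such $f$ receives $\kappa_M$ readings on average. Applying (16) and averaging over the tree gives

$$x_{r+1}\le\zeta(\delta)+\kappa\gamma\,x_r+o(1). \tag{17}$$

The spins on $\partial i$ are conditionally independent on the tree, so $g_i$ is at most half the sum of their values of $|u|$. Hence

$$\limsup\,\max_i\mathbb E_{\mathbb P}\,g_i\le\frac D2\Big[(\kappa\gamma)^t+\frac{\zeta(\delta)}{1-\kappa\gamma}\Big]^{1/2}. \tag{18}$$

By (15) and (16), the right-hand side is arbitrarily small for small $\delta$ and large $t$.

### 4.2 Free energy

For fixed $\pi$, let $\mathcal K=\mathbb E_{\mathbb P}[\log\Lambda|\pi]=M\log2-H(\xi)$ be the relative entropy of the planted cytokines with respect to the true ones. By the chain rule,

$$H(\xi)\ge\sum_iH(\xi_{\partial i}\,|\,\xi\text{ outside }\partial i).$$

Conditioning further on $\sigma_i$ and on the spins outside $S_i$ lowers the $i$-th term to the mean entropy of $p_i$. The entropy of $p_i$ falls short of $d_i\log2$ by at most $2^{d_i}\sum(p_i-2^{-d_i})^2\le2^{D+1}g_i$. Thus $\mathbb E\mathcal K\le2^{D+1}\sum_i\mathbb E_{\mathbb P}g_i$, and (18) gives $\mathbb E\mathcal K=o(M)$.

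Flipping one cytokine changes $\log\Lambda$ by at most $2\beta J_*$. The bounded-differences estimate for exponential moments [23], combined with the Gibbs variational inequality, gives for all $\lambda>0$

$$\lambda\big(\mathcal K-\mathbb E_{\mathbb Q}[\log\Lambda|\pi]\big)\le\mathcal K+\tfrac12\lambda^2M\beta^2J_*^2.$$

We drop the non-negative term $\lambda\mathcal K$, average over $\pi$ and optimise over $\lambda$. The result is

$$\Delta\le\beta J_*\sqrt{2\,\mathbb E\mathcal K/M}\to0. \tag{19}$$

Since $|\partial_\beta\Delta|\le J_*$, this extends to $\beta=\beta_c$ when $\beta_c$ is finite. The first half of Theorem 1 is proved.

### 4.3 Distribution of overlaps and clone sizes

The positive part of $\log\Lambda$ has mean at most $\mathbb E_{\mathbb Q}\Lambda=1$. Its negative part therefore has mean at most $M\Delta+1$. By (11) and Markov's inequality, any set $\mathcal E$ of pairs $(\pi,\tau)$ has probability at most

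$$\frac{M\Delta+1}{\epsilon M}+\mathrm e^{\epsilon M}\,\mathbb P(\mathcal E) \tag{20}$$

in the true model, for every $\epsilon>0$. Events that are exponentially rare under $\mathbb P$ are thus rare in the true model.

Now assume that $\chi$ is bounded, and let $F(\tau)$ change by at most $c_F$ under a single flip. We use the coupling method of [24], revealing the spins one at a time. By FKG, the laws conditioned on the two values of the next spin can be coupled monotonically. By (13), the coupled configurations differ at no more than $\chi$ links on average. Azuma's inequality gives

$$\nu\big(|F-\langle F\rangle_\nu|\ge\epsilon M\big)\le2\exp\big(-2\epsilon^2M/(c_F\chi)^2\big). \tag{21}$$

Given $\tau$, the vector $\mathbf b$ is Gaussian with mean $\sqrt\beta\,C\mathbf m$ and covariance $C$, both in (2) and in the joint model whose marginals are (5) and (10). The function $F=\sum_\mu\mathbb E[\phi(b_\mu)|\tau]$ has bounded $c_F$, because $C$ has bounded row sums. Equations (20) and (21) then prove the statement about $p(b)$.

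For (9), fix $\pi$ and take $F=\sum_ig_i$. Flipping $\tau_e$ changes $g_i$ by at most $1$ if $e\in S_i$, and by at most $2\beta\sum_{f\in S_i}J_{ef}$ otherwise. The exploration takes a bounded number of steps along symmetric relations of bounded degree, so each link lies in a bounded number of sets $S_i$. Hence $c_F$ is bounded uniformly in $\pi$. By (20) and (21), the bound (18) also holds for the mean of $N^{-1}\sum_ig_i$ in the true model.

Given the T clones outside $U_i$, the probabilities of $\sigma_i=\pm1$ are proportional to $p_i(\pm\xi_{\partial i})$. The conditional mean of $\sigma_i$ therefore has modulus at most $2^{D+1}g_i$. For $j\notin U_i$ this gives $|\langle\sigma_i\sigma_j\rangle|\le2^{D+1}\langle g_i\rangle$. Summing over $i,j$, and then letting $t\to\infty$ and $\delta\to0$, proves (9) and completes Theorem 2.

## 5. Cross-talk phase

Below $T_c$ we construct a test that distinguishes planted from true disorder, and deduce that $\Lambda$ is exponentially small under $\mathbb Q$.

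### 5.1 Local order in the reference system

Let $\beta>\beta'>\beta_c$, and choose $s$ such that $G=\Gamma_s(\beta')$ satisfies $\kappa G>1$. Define

$$w_{ef}=\min\big(\rho_{ef}(\beta'),J_{ef}/s\big)\ \ (e\ne f),\qquad w_{ee}=0,\qquad V(\tau)=\frac1M\tau^Tw\tau.$$

The row sums of $w$ are at most $w_*=J_*/s$, and $M^{-1}\sum w_{ef}^2\le\langle V\rangle_{\nu,\beta'}\to G$. Since $\kappa G^2>G$, we can choose $V_0\in(0,G)$, $\eta\in(0,\kappa/D^2)$ and an integer $R$ such that

$$\theta=\frac{G+2w_*^2/R}{(\kappa-\eta D^2)V_0^2}<1. \tag{22}$$

For $0\le z\le z_0=s(\beta-\beta')$, the couplings $\beta J-zw$ are at least $\beta'J$. By (12), the mean of $V$ under these couplings is at least $\langle V\rangle_{\nu,\beta'}$. Integrating over $z$ gives

$$\log\langle \mathrm e^{-z_0MV/2}\rangle_{\nu,\beta}\le-\tfrac12z_0M\langle V\rangle_{\nu,\beta'}.$$

The set $\mathcal G=\{\tau:V(\tau)\ge V_0\}$ therefore has $\nu$-probability $1-\mathrm e^{-\Omega(M)}$ at $\beta$.

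### 5.2 Growth of small fields

Set aside $n=\lceil\eta M\rceil$ T clones of degree at least two, which we call *test clones*. Let $\kappa'$ be the sum in (3) restricted to the remaining clones. For large $M$ we have $\kappa'\ge\kappa-\eta D^2$.

We replace $w$ by a sparse random matrix $\hat w$, independent of everything else. In each row $e$, independently, we make $R$ independent draws. A draw returns $f$ with probability $w_{ef}/w_*$, and nothing with the remaining probability. We let $\hat w_{ef}$ be $w_*/R$ times the number of draws that return $f$. Then

$$\mathbb E\hat w_{ef}=w_{ef},\qquad\mathbb E\hat w_{ef}^2\le w_{ef}^2+w_{ef}w_*/R,\qquad\sum_f\hat w_{ef}\le w_*.$$

Next we seed the system with a small fraction of known spins, a device taken from [25]. Fix a set $S_0$ of $\lceil\epsilon M\rceil$ links. A *guess* consists of signs $\tau^*$ on $S_0$ and a positive multiple $\hat\lambda$ of $1/M$ not exceeding $Dw_*+1$. For each guess, define

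$$X_e^0=\frac M{|S_0|}\,\tau^*_e\,\mathbb 1[e\in S_0],\qquad X_e^{r+1}=\frac1{\hat\lambda}\sum_f\hat w_{ef}\sum_{f'\in\partial i(f)\setminus f}\xi_f\xi_{f'}X^r_{f'}, \tag{23}$$

where the inner sum is omitted if $i(f)$ is a test clone.

Let $\mathbb P_\tau$ be the planted law conditional on some $\tau\in\mathcal G$. Consider the correct guess, in which $\tau^*=\tau$ on $S_0$ and $\hat\lambda$ is $\kappa'V(\tau)$ rounded up. Since $\xi_f\xi_{f'}=\tau_f\tau_{f'}$, the variables $Y^r_e=\tau_eX^r_e$ obey

$$Y_e^{r+1}=\frac1{\hat\lambda}\sum_f\hat w_{ef}\,\tau_e\tau_f\sum_{f'}Y_{f'}^r.$$

Run this recursion to a fixed depth $t$ from two links of a test clone. Only a bounded number of links and T clones are involved. The links $f'$ and the T clones $i(f)$ are sampled without replacement. A draw from the row of a uniform link returns any given link with probability at most $1/M$, since $w$ is symmetric. With probability $1-O(1/M)$, uniformly in $\tau$, the two computations therefore coincide with two independent trees built by sampling with replacement.

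On such a tree each $f$ has $\kappa'$ children on average, and the $Y_{f'}^r$ are independent and identically distributed. The first moment is

$$\mathbb EY^t=\big(\kappa'V(\tau)/\hat\lambda\big)^t=1-O(1/M).$$

For the second moment we separate diagonal and off-diagonal terms. Put $\lambda_0=(\kappa-\eta D^2)V_0\le\hat\lambda$. For large $M$, (22) gives

$$\mathbb E(Y^{r+1})^2\le\theta\,\mathbb E(Y^r)^2+(w_*D/\lambda_0)^2,\qquad\mathbb E(Y^0)^2\le1/\epsilon. \tag{24}$$

Choose $t$ with $\theta^t\le\epsilon$. Then $\mathbb E(Y^t)^2\le a$, where $a=1+(w_*D/\lambda_0)^2/(1-\theta)$ does not depend on $\epsilon$.

Let $\hat\tau_e$ be $X_e^t/a$ clipped to $[-1,1]$. The clipped value of any real $x$ is at least $x-x^2/4$, so $\mathbb E[\tau_e\hat\tau_e]\ge1/(2a)$ on the tree. Choose two links $e_i,e_i'$ of each test clone, uniformly at random, and define the score

$$\Sigma=\frac1n\sum_{i\ \mathrm{test}}\xi_{e_i}\xi_{e_i'}\,\hat\tau_{e_i}\hat\tau_{e_i'}.$$

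For the correct guess and large $M$, the mean of $\Sigma$ under $\mathbb P_\tau$ is at least $\alpha=1/(5a^2)$. Let $\mathcal A$ be the event that some guess has $\Sigma\ge\alpha/2$. Since $\Sigma\le1$,

$$\mathbb P_\tau(\mathcal A)\ge\alpha/2\qquad\text{for all }\tau\in\mathcal G. \tag{25}$$

Under $\mathbb Q$, the cytokines of the test clones are independent of $\hat\tau$. By Hoeffding's inequality, a given guess reaches $\alpha/2$ with probability at most $\mathrm e^{-n\alpha^2/8}$. There are $O(M2^{\epsilon M})$ guesses, and $\alpha$ does not depend on $\epsilon$. Taking $\epsilon$ small, we obtain a constant $c>0$ with

$$\mathbb Q(\mathcal A)\le \mathrm e^{-4cM}. \tag{26}$$

### 5.3 Free energy gap

Flipping all the cytokines of one T clone leaves $\Lambda$ unchanged. Under $\mathbb P_\tau$, it is therefore a function of $\pi$ alone. Exchanging the T ends of two links changes $\log\Lambda$ by at most $4\beta J_*$. By the bounded-differences inequality for permutations [23], $\log\Lambda$ lies within $cM$ of its $\mathbb P_\tau$-mean with probability $1-\mathrm e^{-\Omega(M)}$, uniformly in $\tau$.

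Let $\mathcal G'$ be the set of $\tau\in\mathcal G$ for which this mean is at most $2cM$. By (25), (11) and (26),

$$\frac\alpha4\,\nu(\mathcal G')\le\mathbb P(\mathcal A,\ \Lambda\le \mathrm e^{3cM})\le \mathrm e^{3cM}\,\mathbb Q(\mathcal A)\le \mathrm e^{-cM}.$$

So $\mathcal G\setminus\mathcal G'$ carries all but an exponentially small part of $\nu$. Concentration then gives $\mathbb P(\Lambda\le \mathrm e^{cM})\le \mathrm e^{-2c'M}$ for some $c'>0$. Using (11) once more,

$$\mathbb Q(\Lambda\ge \mathrm e^{-c'M})\le\mathbb Q(\Lambda>\mathrm e^{cM})+\mathrm e^{c'M}\,\mathbb P(\Lambda\le \mathrm e^{cM})\le \mathrm e^{-cM}+\mathrm e^{-c'M}.$$

The positive part of $\log\Lambda$ has $\mathbb Q$-mean at most one, so $\liminf\Delta\ge c'$. This completes the proof of Theorem 1.

## 6. Idiotypic topologies

### 6.1 General bounds

Increasing any entry of $kW$ increases $C$, and hence $J$, $\rho$ and $\Gamma$. By Theorem 1, *adding or strengthening an excitatory interaction never lowers $T_c$*. This effect was observed for pairs in [7].

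For an upper bound, split $J=J^0+J^1$ into non-negative parts, and let $\rho^0$ be the correlation matrix for $J^0$. Along the path $J^0+zJ^1$, (12) gives $\partial_z\rho\le\beta\rho J^1\rho$ entrywise. Comparison with the corresponding differential equation yields

$$\rho^0\le\rho\le\sum_{n\ge0}\rho^0(\beta J^1\rho^0)^n \tag{27}$$

whenever the series converges. With $J^0=0$ we get $\Gamma\le\limsup\chi-1\le\beta J_*/(1-\beta J_*)$ for small $\beta$. Hence $T_c$ is always finite.

Now let $q_\mu=K$. For $T>K/(1-k)$ and $e\ne f$, (27) gives $\rho_{ef}\le[(TA-K)^{-1}]_{\mu(e)\mu(f)}$. Therefore

$$\Gamma\le K\limsup\frac1P\mathrm{Tr}\,(TA-K)^{-2}\le\frac K{[(1-k)T-K]^2},\qquad T_c\le\frac{K+\sqrt{\kappa K}}{1-k}. \tag{28}$$

The last bound holds for every topology. In the remaining examples we take $q_\mu=K$ and $d_i=L$.

### 6.2 Complementary pairs

When $W$ is a perfect matching, the reference system consists of independent pairs, and $\chi\le2K$. The signals $(m,\hat m)$ received by a pair have weight

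$$\binom K{\frac{K+m}2}\binom K{\frac{K+\hat m}2}\exp\frac{\beta(m^2+2km\hat m+\hat m^2)}{2(1-k^2)}.$$

Consequently

$$\Gamma=\Gamma_{\rm pair}=\frac{(\langle m^2\rangle_{\rm pair}-K)^2}{K^2(K-1)}+\frac{\langle m\hat m\rangle_{\rm pair}^2}{K^3}, \tag{29}$$

with the first term absent for $K=1$. The equation $(L-1)\Gamma_{\rm pair}=1$ is the variance bifurcation line of [7], which Theorem 1 shows to be exact. We call its solution $T_{\rm pair}(k)$, and set $T_{\rm pair}=0$ if there is none.

For independent unequal degrees, (7) weights a clone of degree $q$ with a partner of degree $\hat q$ by $q/\langle q\rangle$. The general formula in [7] has $(q+\hat q)/2\langle q\rangle$ in this place. The two agree on regular graphs.

### 6.3 Cyclic network

Let $W_{\mu,\mu\pm1}=1/2$ on a ring, with $k>0$. Then (10) is generated by the transfer kernel

$$\cosh^{K/2}(\sqrt\beta\,b)\ \mathrm e^{-(b^2+b'^2)/4+kbb'/2}\,\cosh^{K/2}(\sqrt\beta\,b').$$

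This kernel is symmetric, positive and square integrable. Its top eigenvalue $\omega_0$ is therefore simple and exceeds the other eigenvalues $\omega_n$ in modulus, and its eigenfunction $\psi_0$ is even.

Given $\mathbf b$, the spins are independent with means $\tanh(\sqrt\beta\,b_\mu)$. The correlation of two distinct links at distance $x$ thus tends to

$$r_x=\sum_{n\ge1}\Big(\frac{\omega_n}{\omega_0}\Big)^x\Big(\int\psi_0\psi_n\tanh(\sqrt\beta\,b)\,\mathrm db\Big)^2,$$

where the $\psi_n$ form an orthonormal eigenbasis. The spectral gap makes the decay exponential, uniformly in $P$. So $\chi$ is bounded at every noise level, and

$$\Gamma=(K-1)r_0^2+2K\sum_{x\ge1}r_x^2. \tag{30}$$

By (12), $r_x\ge\tanh(\beta(k/2)^x)$, so $\Gamma\to\infty$ as $T\to0$. The ring therefore has $T_c>0$ for all $K\ge1$ and $L\ge2$. This includes $K=1$, $L=2$, where paired clones never show cross-talk.

### 6.4 Nearly complementary receptors

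Finally we take the extension proposed in [7]. The $P=2^\ell$ receptors are binary strings of length $\ell$, and $kW=k_0W_0+k_1W_1$ with $k_1>0$ and $k=k_0+k_1<1$. The matrix $W_0$ matches complementary strings. The matrix $W_1$ gives weight $1/\ell$ to each of the $\ell$ strings at Hamming distance $\ell-1$. Then

$$T_c=\max\{T_{\rm pair}(k_0),\,T_{\rm net}\}, \tag{31}$$

where $T_{\rm net}>0$ is the unique solution of

$$T=\frac{c_1}2\,\langle(m+\hat m)^2\rangle_{\rm pair},\qquad c_1=\frac{k_1}{(1-k_0)(1-k_0-k_1)}. \tag{32}$$

The pair average is taken at strength $k_0$. It is non-increasing in $T$, which gives the uniqueness.

To derive (31), let $J^0$ come from $C^0=(I-k_0W_0)^{-1}$, and let $J^1$ come from $C-C^0=k_1C^0W_1C$. Then $J^1$ has row sums $Kc_1$ and entries at most $c_1/\ell$. The susceptibility for $J^0$ is $\chi_0=\langle(m+\hat m)^2\rangle_{\rm pair}/2K$. Thus $T>T_{\rm net}$ is equivalent to $\beta Kc_1\chi_0<1$.

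For $T>T_{\rm net}$ the series (27) converges. It shows that $\chi$ is bounded and that $\rho-\rho^0=O(1/\ell)$ entrywise. Hence $\Gamma=\Gamma_{\rm pair}$.

For $T<T_{\rm net}$ we use independent pairs in a small uniform field $h$ as a trial state. Their magnetisation per link is $\chi_0h+O(h^3)$. Their relative entropy per link, with respect to zero field, is $\chi_0h^2/2+O(h^4)$. Convexity of $\log Z_0$, the Gibbs variational inequality and FKG give

$$\frac\beta{2M}\sum_{e,f}J^1_{ef}\rho_{ef}\ge\frac1M\log\frac{Z_0(J)}{Z_0(J^0)}\ge\frac{\chi_0h^2}2(\beta Kc_1\chi_0-1)+O(h^4).$$

For small $h$ the right-hand side is a positive constant, and the diagonal terms on the left contribute $O(1/\ell)$. Now apply $\rho\min(\rho,x)\ge\rho x-x^2$ with $x=J^1_{ef}/s$. Since $M^{-1}\sum(J^1_{ef})^2=O(1/\ell)$, we find $\Gamma_s\ge\mathrm{const}/s$, so $\Gamma=\infty$. Theorem 1 now gives (31).

The expectation of [7] is thus exactly right when $T_{\rm net}\le T_{\rm pair}(k_0)$, since the additional partners then leave the line unchanged. Otherwise the transition is set by the ordering of the whole idiotypic network, and $T_c$ does not depend on $L$. This second case always occurs for $k_1$ close enough to $1-k_0$, because $T_{\rm net}\ge Kc_1$.

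## 7. Conclusions and outlooks

We have located the onset of clonal cross-talk for all excitatory idiotypic networks. The T–B graph enters the criterion through the degrees alone, and the idiotypic network enters through the pair correlations of a ferromagnet. There is a single boundary, with no return to the paramagnetic phase at lower noise. Connected networks can produce cross-talk where isolated pairs cannot. For bit-string receptors, they can also create a branch of the critical line that is insensitive to the number of B clones addressed by each T clone.

Several questions remain open. We have not treated biased cytokines, for which [7] finds a second bifurcation, in the mean of the cavity fields. Inhibitory idiotypic interactions are also excluded, because (12) and (13) can fail for frustrated couplings. Theorem 2 needs a bounded susceptibility, although Theorem 1 does not. Below $T_c$ we prove a free energy gap, but we do not determine its size or the structure of the equilibrium states.

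## Appendix A. Noisy readings

We derive (14). The moduli $|v_a|$ are independent of $\tau$, so we condition on them and reveal the signs one at a time. The conditional means of $\tau_e$ form a martingale starting at zero.

Before step $a$, the conditional law of $\tau$ is $\nu$ in some external field. In this law, let $\bar m$ be the mean of $\tau_{f_a}$ and $\bar c$ its covariance with $\tau_e$. If $|\bar m|=1$, the step changes nothing. Otherwise, the outcome $v=\pm|v_a|$ has probability $(1+v\bar m)/2$ and changes the mean of $\tau_e$ by $v\bar c/(1+v\bar m)$.

By (13), $0\le\bar c\le(1-\bar m^2)\rho_{ef_a}$. The mean square increment is therefore

$$\frac{v_a^2\bar c^2}{1-v_a^2\bar m^2}\le v_a^2\rho_{ef_a}^2.$$

Summing the orthogonal increments and averaging over the moduli proves (14).

## Appendix B. Influence of the spins outside a block

We derive (16), using only $\Gamma<\infty$. Take a rational $\delta'<\delta$ and let $\mathcal B_e'=\{g:J_{eg}\ge\delta'\}$. Let $u'$ be the conditional mean of $\tau_e$ given the readings and the spins in $\mathcal B_e'\setminus\mathcal B_e$ only. We can bound $\mathbb Eu'^2$ by (14).

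The spins outside $\mathcal B_e$ enter $u$ only through the fields that they exert on the block. The derivative of $u$ with respect to each field is a covariance, so it has modulus at most one. The part of the field on $f\in\mathcal B_e$ that comes from outside $\mathcal B'_e$ is

$$h_{f,e}=\beta\sum_{g\notin\mathcal B_e'}J_{fg}\tau_g.$$

Deleting these parts turns $u$ into a function of the smaller data set, and changes it by at most $\sum_f|h_{f,e}|$. Since $u'$ is the orthogonal projection of $u$ onto such functions,

$$\mathbb Eu^2-\mathbb Eu'^2=\mathbb E(u-u')^2\le\mathbb E\Big(\sum_f|h_{f,e}|\Big)^2.$$

The first part of (16) follows, with

$$\zeta_e=\sum_{f\in\mathcal B_e'\setminus\mathcal B_e}\rho_{ef}^2+|\mathcal B_e|\sum_{f\in\mathcal B_e}\langle h_{f,e}^2\rangle_\nu. \tag{B.1}$$

The average over $e$ of the first term tends to $\gamma(\delta')-\gamma(\delta)\le\gamma-\gamma(\delta)$. This vanishes as $\delta\to0$. It remains to show that, for fixed $\delta$, the average of the second term vanishes as $\delta'\to0$.

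The entry $C_{\mu\mu'}$ is a sum over weighted walks from $\mu$ to $\mu'$. Keep only the walks that visit a given clone, and split them at the first visit. This gives $J_{eg}\ge J_{ef}J_{fg}/J_{ff}$. For $f\in\mathcal B_e$ and $g\notin\mathcal B_e'$, we therefore have

$$J_{fg}<\delta'':=\frac{\delta'}{(1-k)\delta}.$$

Let $\bar J$ be $J$ with all entries of size at least $\delta''$ set to zero. Each link lies in at most $J_*/\delta$ blocks, and $\rho\ge0$. The average of the second term in (B.1) is thus at most $(\beta J_*/\delta)^2\,\Xi$, where

$$\Xi=\frac1M\sum_{g,h}(\bar J^2)_{gh}\,\rho_{gh}.$$

We use two entrywise bounds on $\bar J^2$. The first is $\bar J^2\le J_*\delta''$. The second follows from $C^2=\sum_j(j+1)k^jW^j$. For every $n$,

$$\bar J^2\le D(n+1)J+\mathcal R,$$

where $\mathcal R\ge0$ has row sums at most $\epsilon_n=D^2\sum_{j>n}(j+1)k^j$.

Apply the second bound to the pairs $g\ne h$ with $\rho_{gh}\ge J_{gh}/s$, and the first bound to all other pairs. This gives

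$$\limsup\Xi\le D(n+1)\,s\,\Gamma+\epsilon_n+J_*^2\delta''/s+J_*\delta''.$$

Choosing $n$ large, then $s$ small, then $\delta'$ small makes this arbitrarily small. In particular, we can choose $\delta'$ so that $\zeta(\delta)\le\gamma-\gamma(\delta)+\delta$, which completes (16).

## Appendix C. Reduction to a factor tree

We justify the tree used in sec. 4.1, with $\delta$ and $t$ fixed.

**Separation of the blocks.** Applying (16) without readings gives $\rho_{ef}^2\le\zeta_e$ for $f\notin\mathcal B_e$. Since this holds for every block threshold, $M^{-2}\sum\rho_{ef}^2\to0$. Hence also $M^{-2}\sum\rho_{ef}\to0$.

Generate the exploration with independent uniform entry links and independent size-biased T clones. It has a bounded number of blocks $\mathcal B^1,\dots,\mathcal B^n$. Put

$$\Omega=(I+\beta J)\rho(I+\beta J),\qquad\varepsilon=\sum_{a\ne a'}\ \sum_{f\in\mathcal B^a,\ g\in\mathcal B^{a'}}\Omega_{fg}.$$

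The block of a uniform link contains a given link with probability at most $J_*/(\delta M)$. Therefore $\mathbb E\varepsilon=O(M^{-2}\sum\rho_{ef})\to0$.

As $\Omega_{ff}\ge1$, the blocks are disjoint with probability tending to one. The T clones are also distinct with probability tending to one. The real exploration samples without replacement, so it can be coupled to agree with this one with probability $1-o(1)$.

**Removal of couplings between blocks.** Fix such an exploration. For each block define

$$Y^a=(\tau_f,h_f)_{f\in\mathcal B^a},\qquad h_f=\beta\sum_{g\notin\mathcal B^a}J_{fg}\tau_g.$$

Given the spins outside $S_i$, the weight of a configuration $\tau'$ on $S_i$ equals

$$\prod_a\exp\Big(\frac\beta2\sum_{f,g\in\mathcal B^a}J_{fg}\tau_f'\tau_g'+\sum_{f\in\mathcal B^a}h_f\tau'_f\Big) \tag{C.1}$$

up to a factor between $\mathrm e^{-2\varepsilon}$ and $\mathrm e^{2\varepsilon}$, because $\beta J\le\Omega$. The law $p_i$ is obtained by requiring $\tau'_f\tau_f$ to be constant on $\partial j$ for each $j\in U_i\setminus i$, and then taking the marginal on $\partial i$.

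It follows that $g_i=F(Y^1,\dots,Y^n)+O(\varepsilon)$, where $F$ is the total variation distance computed from (C.1). Extend $F$ multilinearly in its spin arguments. It is then bounded and Lipschitz on a cube, and the cube, its dimension and the Lipschitz constant are bounded independently of $M$. If the $Y^a$ are replaced by independent copies, $F$ is exactly the value of $g_i$ on the tree of sec. 4.1.

**Independence.** We use Newman's covariance argument [26]. Suppose that flipping $\tau_e$ changes two functions $\Phi$ and $\Psi$ by at most $2\varphi_e$ and $2\psi_e$ respectively. Then $\sum_e\varphi_e\tau_e\pm\Phi$ and $\sum_e\psi_e\tau_e\pm\Psi$ are increasing, and FKG gives

$$|\mathrm{Cov}(\Phi,\Psi)|\le\sum_{e,f}\varphi_e\psi_f\,\rho_{ef}.$$

The coordinates of the $Y^a$ are bounded linear functions of $\tau$, with non-negative coefficients dominated by the rows of $I+\beta J$. Applying the last bound repeatedly to monomials shows that every mixed moment of $Y^1,\dots,Y^n$ factorises over the blocks, up to an error $O(\varepsilon)$.

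On a fixed cube, bounded functions with a given Lipschitz constant can be approximated to any fixed accuracy by polynomials of bounded degree and bounded coefficients. The mean of $F$ therefore differs from its value for independent $Y^a$ by an amount that tends to zero with $\varepsilon$, uniformly. Since $\mathbb E\varepsilon\to0$ and $F$ is bounded, the reduction is proved.
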